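\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal G}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Storage of pixel matrices without a packing limit in a liquid-crystal light valve model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in the model of a liquid-crystal light valve with diffractive feedback, a single phase mask on the input beam makes every matrix of bright and dark pixels a stable state, at any prescribed pitch. The pixels can be written and erased in parallel. The stored states approximate every director profile that light can produce, which is the best possible result. The price is a large input intensity and a finely structured mask.
\end{abstract}

\maketitle

Many driven dissipative media support localized structures, which can be switched individually and can therefore serve as bits \cite{Tlidi,Firth,Oppo}. A memory needs many of them close together, and their interaction then becomes an obstacle. Bortolozzo and Residori \cite{BR} overcame it in a liquid-crystal light valve (LCLV) by pinning the structures to a phase grid on the input beam. They stored, erased and updated arbitrary matrices on a grid matched to the size of the structures, and identified this size as the packing limit. Phase modulation has also been used to position solitons in microcavities \cite{Pedaci} and fiber rings \cite{Jang}, and theory has addressed the number and stability of multi-pulse states \cite{Coullet,Bengel}. In all these schemes a bit is at least as large as a soliton, whose size is fixed by diffraction or dispersion. Proposals for smaller bits modify the medium \cite{Staliunas,Gelens}, while earlier light-valve memories rely on image-forming feedback \cite{Collins,Barnes}.

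Here, we show that the model of Ref.~\cite{BR} has no packing limit. For the same valve and the same propagation length, a different phase mask stores all binary matrices at any pitch, even below the diffusion length. We also determine, to any accuracy, which gray-level images can be stored. The mask turns a small part of the valve into a holographic relay that undoes the diffraction, and it holds each bit in a flip-flop that is insensitive to its neighbors. The ingredients are classical: lensless Fourier and joint-transform holography \cite{Stroke,Weaver}, real-time holography in a feedback memory \cite{Soffer}, light-valve logic \cite{Jenkins}, and double-phase encoding \cite{Hsueh}. To our knowledge, their combination in one diffractive loop and the resulting theorems are new. All results are analytical.

The state of the valve is the director tilt $\theta$. We measure lengths in units of the electric coherence length $l$, and times in units of the relaxation time $\tau$. The input beam and the feedback aperture cover a square $\Omega$ of side $W$, and light that misses $\Omega$ is lost. With this finite aperture, the equations of Ref.~\cite{BR} read
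\begin{align}
\partial_t\theta&=\nabla^2\theta-\theta+\theta_0+\Theta\,\Phi,\qquad x\in\mathbb R^2,\label{pde}\\
E(x)&=a\int_\Omega e^{-ikx\cdot y}\,e^{i\varphi(y)+ik|y|^2/2}\rho(\theta(y))\,dy,\label{field}
\end{align}
where the drive $\Phi$ vanishes outside $\Omega$, and inside
\[
\Phi(E)=1-\frac1{\sqrt{1+|E|^2}},\qquad
\rho(\theta)=\frac{1-e^{-i\beta\cos^2\theta}}2 .
\]
Equation (\ref{field}) is the Fresnel integral over the distance $L$, without its irrelevant output phase. The mask is $\varphi$, and $k=2\pi l^2/\lambda L$. The write and input intensities enter through $|E|^2=\alpha I_w/\Gamma V_0$ and $a^2=(k/2\pi)^2\alpha I_{in}/\Gamma V_0$, where $\alpha$ and $\Gamma$ describe the photoconductor and $V_0$ is the applied voltage. Finally,
\[
\Theta=\frac\pi2\sqrt{\frac{V_{FT}}{\Gamma V_0}},\qquad\theta_0=\frac\pi2-\Theta,
\]
with $V_{FT}$ the Fr\'eedericksz threshold. The nonlinearity is bounded and Lipschitz, so that solutions exist and are unique for all times.

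We assume $\Gamma V_0>V_{FT}$, $\rho_0\equiv\rho(\theta_0)\neq0$ and $k\le2\pi$. The values of Ref.~\cite{BR} give $\theta_0\simeq0.75$, $\Theta\simeq0.82$, $|\rho_0|\simeq0.99$ and $k\simeq0.2$, with $l=40\ \mu$m. Let $G=K_0(|x|)/2\pi$ be the Green function of $1-\nabla^2$.

\medskip\noindent\textbf{Theorem 1.} \emph{For every pitch $p>0$ and tolerance $0<\eta<1$ there is a constant $C_*$ with the following property. Whenever $kW\ge C_*$, there exist an input intensity, a phase mask, and a square array of $N\ge(1-\eta)W^2/p^2$ adjacent cells $Q_i$ of side $p$, such that:}

\emph{(a) Each $s\in\{0,1\}^N$ has a steady state $\theta_s$ in which $|\Phi-s_i|\le\eta$ on at least a fraction $1-\eta$ of every cell $Q_i$, and}
\begin{equation}
\sup\Big|\theta_s-\theta_0-\Theta\,G*\sum_is_i1_{Q_i}\Big|\le\eta .\label{image}
\end{equation}

\emph{(b) Sufficiently small perturbations of $\theta_s$ decay, in the supremum norm, at least as fast as $e^{-t/2}$.}

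\emph{(c) Any set of pixels is given new values by changing the mask for one relaxation time and then restoring it. The other pixels keep their values, and the system converges to the new $\theta_s$. The whole matrix is written in the same way from the dark state $\theta=\theta_0$.}

\medskip\noindent\textbf{Theorem 2.} \emph{Under any illumination, every bounded steady state of Eq.~(\ref{pde}) has the form}
\begin{equation}
\theta=\theta_0+\Theta\,G*f,\qquad0\le f\le1 .\label{all}
\end{equation}
\emph{Conversely, let $p$ be small enough, depending on $\eta$. Then, under the single mask of Theorem~1, every profile (\ref{all}) with $f$ supported in the array lies within $2\eta$ of a stable state $\theta_s$.}

\medskip
Thus, any image that an external projector could impose on the director can be held by the feedback alone. Up to the tolerance $\eta$, no mask can do better.

For comparison, the structures of Ref.~\cite{BR} measure $420\ \mu$m, and the nearest maxima of their grid are $296\ \mu$m apart. Theorem~1 resolves bright and dark cells in the write light at every pitch. For $p=l$ the density is about 55 times that of these maxima. What diffusion does restrict is the contrast of the director, and Eq.~(\ref{image}) gives its value. For instance, the mass of $G$ in a disc of radius $R$ is $1-RK_1(R)$. At $p=3l=120\ \mu$m, which is six times the density of the grid, the tilt at every bright center therefore exceeds that at every dark center by at least $\Theta[1-3K_1(3/2)]-2\eta$. This is more than $0.13$~rad for small $\eta$.

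We now turn to the proofs. Let $H_s$ be the heat kernel, and put
\[
\G f(\cdot,t)=\int_0^\infty e^{-s}H_s*f(\cdot,t-s)\,ds .
\]
If the light is off and $\theta=\theta_0$ for $t<0$, then $\theta=\theta_0+\Theta\G\Phi$. We use three standard properties of $\G$.

(G1) The H\"older norm $C^{3/2}$ of $\G f$ in space, and its norm $C^{1/2}$ in time, are at most $C\sup|f|$.

(G2) Sources farther away than $d$ contribute at most $Ce^{-d/2}\sup|f|$.

(G3) If $f$ is bounded, and is small outside a set of small measure in each unit space-time cube, then $\G f$ is small.

They remain true when all suprema carry the weight $e^{t/2}$.

The first step removes the restriction to pure phase. Put $\ve=W^{-9}$. For a complex measure $\mu$ on $\Omega$, define on the whole plane
\[
\tilde E(x)=\int e^{-ikx\cdot y}\rho(\theta(y))\,\mu(dy).
\]

\medskip\noindent\textbf{Lemma 1.} \emph{If the total mass $|\mu|$ is bounded by a power of $W$, there are an amplitude $a$, equal to a power of $W$, and a mask $\varphi$ such that $|E-\tilde E|\le\ve^{12}\|\rho(\theta)\|_{C^1}$ on $\Omega$. The error is linear in $\rho(\theta)$.}

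\smallskip\noindent\emph{Proof.} The integrand has Lipschitz constant at most $CW\|\rho(\theta)\|_{C^1}$ in $y$. Averaging $\mu$ over a grid of side $h_1$ thus costs $CWh_1|\mu|$ times this norm, and produces a density bounded by $|\mu|/h_1^2$. Take $a$ larger than this bound. Every value of the density is then the mean of two numbers of modulus $a$. On each square of a finer grid of side $h_2$, give $ae^{i\varphi+ik|y|^2/2}$ these two values on the two halves of the square. This costs $CW^3h_2a$. Choose $h_1$, and then $h_2$, small enough. $\square$

\medskip
The second step is the relay. Put $d=\eta W/20$, and choose coordinates in which
\begin{align*}
\Omega&=[-2d,W-2d]\times[-W/2,W/2].
\end{align*}
The memory occupies the square $M$ of side $W-7d$ that is symmetric about the first axis and has abscissae in $[4d,W-3d]$. It is invariant under the point reflection
\[
y^*=Z-y,\qquad Z=(W+d,0).
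\]
The relay is the disc $B$ of radius $d$ around the origin, and $B'$ is the concentric disc of radius $2d$. The relay will image $y$ onto $y^*$. This reflection keeps it from imaging its own light back onto itself.

Fix a smooth, compactly supported spot $\psi$. Let $\Pi\subset M$ be a set of pinholes, with boundedly many in each unit square, and let $m_y$ be bounded weights. Let $S$ be a static pattern, bounded in $C^1$ and supported within distance $d$ of $M$. The target field is
\begin{equation}
E^0(x)=S(x)+\sum_{y\in\Pi}m_y\,\rho(\theta(y))\,\psi(x-y^*).\label{target}
\end{equation}
We allow $m_y$ and $S$ to be switched at times at least one unit apart. In the next two lemmas, constants may depend on these bounds, on $\psi$ and on $\eta$, but not on $k$ or $W$.

\medskip\noindent\textbf{Lemma 2.} \emph{For large $kW$ there is a mask such that the solution starting from the dark state satisfies, on $\Omega$,}
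\begin{equation}
E=E^0+O(1/kW)+O\big(e^{-(kd)^2t'}\big),\label{relay}
\end{equation}
\emph{where $t'$ is the time since the last switch.}

\smallskip\noindent\emph{Proof.} Let $q$ be smooth, supported in the unit disc, with $q(0)=1$. For a function $u$ with Fourier transform $\hat u(\xi)=\int e^{-i\xi\cdot x}u\,dx$, put
\[
\chi_u(y)=(k/2\pi)^2\,\hat u(-ky)\,q(y/d).
\]
Then $\int e^{-ikx\cdot y}\chi_u\,dy=(u*\kappa)(x)$, where $\kappa$ is a fixed Schwartz function of unit integral, rescaled to width $1/kd$. Hence $P=\psi*\kappa$ obeys, for every $n$,
\begin{equation}
|P-\psi|\le C_n(kd)^{-1}(1+|x|)^{-n}.\label{tail}
\end{equation}
In particular, $P$ is \emph{negligible} for $|x|\ge d$, meaning smaller than every power of $\ve$. Similarly, $S*\kappa=S+O(1/kd)$, and $S*\kappa$ is negligible on $B'$. Also, $\|\chi_\psi\|_1\le C$ and $\|\chi_S\|_1\le CW^4$.

Put $\Lambda_y=1+k^2|y|^2$ and $\gamma=2/[\Theta\rho'(\theta_0)\bar\rho_0]$. We apply Lemma~1 to
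\begin{align}
\mu={}&\ve^3\delta_0+\ve^4\sum_{y\in\Pi}\Lambda_ym_y\delta_y\nonumber\\
&+\big[\gamma\ve^{-7}e^{ikZ\cdot y}\chi_\psi+\chi_S/\rho_0\big]dy .\label{mask}
\end{align}
The three parts produce a reference $E_R=\ve^3\rho(\theta(0))$, a signal $E_\Pi=O(\ve^4W^4)$, and the relay light $E_B$. Their sum $\tilde E$ is $O(\ve^{-7})$ on the whole plane.

Suppose that $|E_B|\le\ve^{9/2}$ on $B'$ up to some time. Then $E=O(\ve^3)$ on $B'$, so that $\Phi=\frac12|\tilde E|^2+O(\ve^{12})$ there. By (G2), sources outside $B'$ are negligible on $B$. Therefore, on $B$, we have $\theta-\theta_0=O(\ve^6)$ and
\begin{equation}
\rho(\theta)=\rho_0+\tfrac12\Theta\rho'(\theta_0)\,\G|\tilde E|^2+O(\ve^{12}).\label{holo}
\end{equation}

We insert this into $E_B$. The $\chi_S$ term gives $S*\kappa+O(W^4\ve^6)$. In the $\chi_\psi$ term, the constant $\rho_0$ gives a multiple of $P(x-Z)$, which is negligible on $\Omega$. The function $|\tilde E|^2$ is a superposition, of total mass $O(\ve^{-14})$, of plane waves with wave vectors $k(y_1-y_2)$, where $y_1,y_2\in M\cup B$. The operator $\G$ preserves wave vectors. So this term gives a superposition of spots $P$ centered at $Z-y_1+y_2$. All these centers have abscissa at least $3d$, and the spots are negligible on $B'$. The remainder gives $O(\ve^5)$. Hence
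\begin{equation}
|E_B|\le C\ve^5\quad\text{on }B'.\label{quiet}
\end{equation}
This improves on the supposition, for each mask in use. Since $\theta$ is continuous in time, the supposition never fails.

On $B'$ we now have
\begin{equation}
|\tilde E|^2=|E_R|^2+2\,\mathrm{Re}(\bar E_RE_\Pi)+O(\ve^7/W),\label{cross}
\end{equation}
because $\ve^8W^8=\ve^7/W$. By (G2) again, we may use this in Eq.~(\ref{holo}). The terms $|E_R|^2$ and $E_R\bar E_\Pi$ send their light to $Z$ and to $Z+y$, which are off the valve. The term $\bar E_RE_\Pi$ gives, on $\Omega$,
\begin{equation}
E_B=S*\kappa+\sum_{y\in\Pi}u_yP(x-y^*)+O(1/W),\label{out}
\end{equation}
where
\[
u_y(t)=\int_0^\infty\!\Lambda_ye^{-\Lambda_ys}\Big[m_y\rho(\theta(y))\frac{\overline{\rho(\theta(0))}}{\bar\rho_0}\Big](t-s)\,ds .
\]
Now $\Lambda_y\ge(4kd)^2$ and $\rho(\theta(0))=\rho_0+O(\ve^6)$. By (G1), $u_y=m_y\rho(\theta(y))+O(1/kd)$, up to the switching transient. Equation (\ref{tail}) then gives Eq.~(\ref{relay}). $\square$

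\medskip
Stability requires the same statement for differences. Consider two solutions for $0\le t\le T$, under one fixed mask, and let $\delta$ denote their difference. Let $\|\cdot\|$ be the supremum over space and over these times, with weight $e^{t/2}$. Put
\[
Y=\|\delta\Phi\|,\qquad\zeta=\|\delta\theta(0)\|_{C^{3/2}} .
\]
Constants $C_W$ may depend on all parameters, but not on $T$.

\medskip\noindent\textbf{Lemma 3.} \emph{Suppose that both solutions are bounded as in (G1), satisfy $\theta-\theta_0=O(\ve^6)$ on $B$, and satisfy Eq.~(\ref{quiet}). Then, on $\Omega$,}
\[
\|\delta E-\delta E^0\|\le CY/kW+C_W\zeta .
\]

\noindent\emph{Proof.} Extend $\delta\Phi$ by zero to $t<0$. Then $\delta\theta=\Theta\G\delta\Phi+O(\zeta e^{-t})$, and we omit multiples of $\zeta$ from now on. Let $V=\|\delta\tilde E\|$ and $U=\|\delta E_B\|$, both taken on $B'$.

On $B$ we have $\|\delta\theta\|\le C(\ve^3V+\ve^{15}Y)$, and the difference form of Eq.~(\ref{holo}) has remainder $O(\ve^9V+\ve^{15}Y)$. The quadratic term has the same wave vectors as before, so that its light is again negligible on $B'$. Thus
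\begin{align*}
U&\le C(\ve^2V+\ve^8Y),\\
V&\le C(\ve^6V+\ve^4W^4Y)+U .
\end{align*}
It follows that $V\le C\ve^4W^4Y$ and $U\le C\ve^6W^4Y$. The difference of the terms dropped in Eq.~(\ref{cross}) is then at most
\[
C(\ve^8W^8Y+\ve^3U+\ve^5V)\le C\ve^7Y/W .
\]
So the difference form of Eq.~(\ref{out}) has error $O(Y/W)$. Finally, (G1) applied to $\delta\Phi$ gives $\delta u_y=m_y\delta\rho(\theta(y))+O(Y/kd)$, and Eq.~(\ref{tail}) completes the proof. $\square$

\medskip
The third step is to choose $\psi$, $m_y$ and $S$ so that Eq.~(\ref{target}) stores bits. We choose, in this order, a small gap $\sigma$, a large gain $A$, a small length $r$, and a large $kW$. From here on, $C$ is independent of $A$, $r$, $k$ and $W$. The symbol $o(1)$ denotes a term that, at fixed $A$, is made as small as desired by taking $r$ small and then $kW$ large.

Take the largest square array of cells in $M$ with centers $x_i\in Z/2+p(\mathbb Z+\frac14)^2$. For large $W$ it has at least $(1-\eta)W^2/p^2$ cells. The reflected points $x_i^*$ lie on the lattice of cell corners. We call $x_i$ and $x_i^*$ \emph{sites}, and each pair $\{x_i,x_i^*\}$ will hold one bit. The spot is
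\[
\psi=\psi_D+A^{-5}\psi_T ,
\]
where $\psi_D$ and $\psi_T$ are smooth with values in $[0,1]$. The \emph{disc} $\psi_D$ is supported in $|x|\le\sigma p$ and has $\psi_D(0)=1$. The \emph{tile} $\psi_T$ is positive exactly on the open centered square of side $(1-2\sigma)p$.

Each site is read through a third difference, which ignores the smooth background created by the other pixels. With $\nu_n=1,-3,3,-1$ and a unit vector $\mathbf e$, put
\[
Df(y)=r^{-2}\sum_{n=0}^3\nu_nf(y+nr\mathbf e),\quad c_y=\rho'(\theta(y))D\theta(y).
\]
For a smooth map $\Psi$ and a vector function $u$ bounded in $C^{3/2}$,
\begin{equation}
D[\Psi(u)](y)=\Psi'(u(y))\,Du(y)+O(r^{1/2}).\label{chain}
\end{equation}
Indeed, the quadratic term in the Taylor expansion is a multiple of $n^2r^2$, up to $O(r^{5/2})$, and $\sum\nu_nn^2=0$.

Rescaling the heat kernel gives
\begin{equation}
D\theta(y,t)=\Theta\!\iint\! e^{-r^2s}K(\xi,s)\,\Phi(y+r\xi,t-r^2s)\,d\xi\,ds,\label{K}
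\end{equation}
where $K(\xi,s)=\sum\nu_nH_s(\xi-n\mathbf e)$. This kernel has zero integral in $\xi$. It is absolutely integrable, since $\|K(\cdot,s)\|_1\le\min(8,Cs^{-3/2})$. In particular, $|c_y|\le C$ at all times. Moreover,
\[
\int_0^\infty K\,ds=-\frac1{2\pi}\sum\nu_n\ln|\xi-n\mathbf e|
\]
is positive near $\xi=0$. We can therefore fix a smooth bump $b\ge0$, supported near the origin, for which
\[
g=\iint K(\xi,s)\,\Phi(b(\xi))\,d\xi\,ds>0 .
\]

We place pinholes at $y+nr\mathbf e$ for every site $y$, with weights $w_y\nu_n/r^2$. Here $w_y=A^4$ at the centers and $w_y=A^6$ at the corners. The static pattern is a dot $b((x-y)/r)$ on each site. The four pinholes of $y$ contribute $w_yD[\rho(\theta)\psi(x-Z+\cdot)](y)$ to $E^0$. Since $D\psi=O(r)$, Lemma~2 and Eq.~(\ref{chain}) give
\begin{equation}
E=\sum_yb\Big(\frac{x-y}r\Big)+\sum_yw_yc_y\psi(x-y^*)+o(1).\label{loop}
\end{equation}
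The switching transients last a time of order $(kd)^{-2}\ll r^2$. By (G3) they change $\theta$ and $c_y$ only by $o(1)$.

Outside the discs around the sites and the tiles around the centers, Eq.~(\ref{loop}) gives $E=O(1/A)$, whatever the values of the $c_y$. This dark region occupies a fixed fraction of each cell. Hence $\theta\ge\theta_0$ stays a fixed distance below $\pi/2$, and
\begin{equation}
|\rho'(\theta)|=\tfrac\beta2\sin2\theta\ge m>0,\label{slope}
\end{equation}
with $m$ independent of $A$, $r$, $k$ and $W$.

The only spot that reaches the site $y$ is the one sent by $y^*$. For bounded $\xi$, the field at $y+r\xi$ is therefore $b(\xi)+v_y+o(1)$, where
\[
v_y=w_{y^*}\psi(0)\,c_{y^*},\qquad1\le\psi(0)\le2 .
\]
We use this in Eq.~(\ref{K}), after cutting off the integrable tail of $K$. Since $K$ has zero integral in $\xi$, we may also subtract $\Phi(v_y)$. With $\Sigma(v,\xi)=\Phi(v+b(\xi))-\Phi(v)$, this gives
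\begin{equation}
D\theta(y)=\Theta\!\iint\! e^{-r^2s}K\,\Sigma\big(v_y(t-r^2s),\xi\big)\,d\xi\,ds+o(1).\label{read}
\end{equation}
The explicit form of $\Phi$ yields
\begin{equation}
|\Sigma|\le\frac C{(1+|v|)^2},\qquad|\nabla_v\Sigma|\le\frac C{(1+|v|)^3}.\label{sig}
\end{equation}
Each site thus acts as an inverter. In the dark its dot is visible and the site emits. Strong light saturates the valve, washes out the dot, and silences the site.

Put $c_0=m\Theta g/2$. We say that a pair is \emph{set with $y$ lit} if
\begin{equation}
|c_y|<A^{-7},\qquad|c_{y^*}|>c_0 .\label{set}
\end{equation}
In that case $|v_y|\ge c_0A^4$ and $|v_{y^*}|\le2/A$. If these two bounds have held during the last unit of time, Eqs.~(\ref{slope})--(\ref{sig}) give
\begin{equation}
|c_y|\le CA^{-8}+o(1),\quad|c_{y^*}|\ge2c_0-C/A-o(1).\label{better}
\end{equation}
For large $A$ this is strictly stronger than Eq.~(\ref{set}). By continuity, the pair stays set forever, \emph{whatever the other pairs do}.

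To write a pair, we close its pinholes and add $2c_0w_{y^*}\psi(x-y)$ to $S$, where $y$ is the site to be lit. This replaces $(c_y,c_{y^*})$ by $(0,2c_0)$ in Eq.~(\ref{loop}), and so enforces the two bounds on $v_y$ and $v_{y^*}$. After one unit of time Eq.~(\ref{better}) holds, and we restore the mask. Any number of pairs can be written at once, starting from the dark state or from a stored matrix.

Let $s_i=1$ when the center $x_i$ is lit, and $s_i=0$ otherwise. When all pairs are set, the field on $Q_i$ outside the discs is
\[
A\,c_{x_i^*}\psi_T(x-x_i)+O(1/A).
\]
As $A\to\infty$, the drive therefore tends to $s_i$ on the tile, and to zero outside all tiles and discs. For small $\sigma$ and large $A$, this and (G3) give the estimates in (a), once a steady state is known to exist.

It remains to prove convergence and stability. We call a solution \emph{regular} if it satisfies Eq.~(\ref{set}) for all pairs and obeys, with constants relaxed by a factor two, the hypotheses of Lemma~3 and Eqs.~(\ref{loop}) and (\ref{slope}). The written solution is regular from one time unit after the last switch. Take two regular solutions with the same lit sites, and define
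\[
X=\max_{y\ \mathrm{lit}}\ \max\big(A^7\|\delta c_y\|,\ \|\delta c_{y^*}\|\big).
\]
We again omit terms $C_W\zeta$.

Apply Eq.~(\ref{chain}) to $\rho'(\theta)\,\delta\theta\,\psi$ along the segment between the two solutions. It shows that the $O(r^{1/2})$ errors in Eq.~(\ref{loop}) differ by at most $o(1)\|\delta\theta\|_{C^{3/2}}=o(1)Y$. With Lemma~3, we obtain
\[
\delta E=\sum_yw_y\,\delta c_y\,\psi(x-y^*)+o(1)Y .
\]
Since $\Phi$ is Lipschitz, $Y\le C_AX$, with $C_A$ depending on $A$. Every term $o(1)Y$ is therefore $o(1)X$.

Next we bound $\delta\theta$. Let $\varpi(x)$ be the sum of the profiles $A^6\psi_D+A\psi_T$ on the lit centers and $A^4\psi_D$ on the lit corners. These profiles have disjoint supports. By Eqs.~(\ref{loop}) and (\ref{set}), both solutions satisfy $1+|E|\ge(1+\varpi)/C$, while $e^{t/2}|\delta E|\le C(\varpi+1/A)X$. The function $\Phi$ depends only on $|E|$, with slope at most $C(1+|E|)^{-2}$. Hence
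\[
e^{t/2}|\delta\Phi|\le CX\Big[\frac{\varpi}{(1+\varpi)^2}+\frac1A\Big].
\]
The bracket is bounded, and tends to zero pointwise on each of the two profiles as $A\to\infty$. By (G3),
\begin{equation}
\|\delta\theta\|\le\omega(A)X,\qquad\omega(A)\to0 .\label{slow}
\end{equation}

Finally we bound the read-outs. At $y+r\xi$, with $\xi$ bounded, $\delta E=\delta v_y+o(1)X$. Since $\nabla\Phi$ is Lipschitz, the difference form of Eq.~(\ref{read}) holds with error $o(1)X$.

At a lit site $y$, write $w=w_{y^*}\ge A^4$. The two values of $v_y$ have modulus at least $c_0w$. They can be joined outside the disc of that radius by a path of length at most $C|\delta v_y|$, and $\|\delta v_y\|\le2wX$. By Eq.~(\ref{sig}),
\[
\|\delta D\theta(y)\|\le Cw^{-2}X+o(1)X\le CA^{-8}X .
\]
At its dark partner, $\|\delta v_{y^*}\|\le2X/A$, so that $\|\delta D\theta(y^*)\|\le CX/A$. The variation of the factor $\rho'(\theta)$ adds at most $C|D\theta|\,\|\delta\theta\|$ to $\|\delta c\|$. Here $|D\theta|\le CA^{-7}$ at a lit site, and $|D\theta|\le C$ at a dark one. Using Eq.~(\ref{slow}) and restoring $\zeta$, we find
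\[
X\le C\big[1/A+\omega(A)\big]X+C_W\zeta .
\]
For large $A$ the first term is at most $X/2$. Then $X$ and $Y$ are at most $C_W\zeta$ for every $T$, and
\begin{equation}
\|\delta\theta(t)\|_{C^{3/2}}\le C_We^{-t/2}\,\|\delta\theta(0)\|_{C^{3/2}} .\label{decay}
\end{equation}

Apply Eq.~(\ref{decay}) to the written solution and to its time translates by at most one unit. It shows that the solution converges to a steady state $\theta_s$. By the same estimate, $\theta_s$ does not depend on how $s$ was written. This proves (a) and (c).

The state $\theta_s$ satisfies the conditions of regularity with a margin. A solution that starts close to it in the supremum norm is close in $C^{3/2}$ after one unit of time. Its H\"older bounds then hold automatically, and the other conditions are open in the supremum norm. So Eq.~(\ref{decay}) keeps it regular for all times, which proves (b) and completes the proof of Theorem~1. $\square$

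\medskip
The first part of Theorem~2 follows from $(1-\nabla^2)(\theta-\theta_0)=\Theta\Phi$ and $0\le\Phi\le1$. For the converse we use halftoning. Group the cells into blocks of $n\times n$. In each block, choose the number of bright cells within one of $n^2$ times the mean of $f$. The function $h=f-\sum s_i1_{Q_i}$ then has $|h|\le1$, and its block means are at most $n^{-2}$ in modulus. Replacing $G(x-\cdot)$ by its block means causes an $L^1$ error that tends to zero with $np$, uniformly in $x$. So does the contribution of the incomplete blocks at the border. Choosing $n$ large and then $p$ small, we get $\Theta|G*h|\le\eta$ for all $f$, and Eq.~(\ref{image}) gives the claim. $\square$

\medskip
These theorems concern the model, and they do not describe a practical device. The input intensity in our construction is a high power of $W$, which we have not optimized. The saturation law in Eq.~(\ref{pde}) is used at intensities far above those of the experiment. The mask and the relay contain details much finer than the $20\ \mu$m resolution of the fiber bundle of Ref.~\cite{BR}, and the basins of attraction that we guarantee shrink as $W$ grows. The best density at a prescribed intensity, resolution and noise level remains an open question.

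In conclusion, we have proved that a phase mask can make a light valve with diffractive feedback store every pixel matrix at any pitch, with parallel writing and erasing. In this model the size of the localized structures is therefore not a limit on the storage density. The only restriction on the stored images is the smoothing and saturation of the director response expressed by Eq.~(\ref{all}), and a single mask reaches that bound to any accuracy.

\end{document}
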